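\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Qs}{\mathcal Q}
\newcommand{\E}{\mathbb E}

\title{The Salesman's Improved Tours for Cycle Cuts:\\ Ratio $22/15$ without Half-Integrality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We round every cycle cut point $x$ of the subtour elimination LP, whatever its denominators, to a tour of cost at most $\frac{22}{15}c(x)<1.467\,c(x)$. The algorithm is deterministic and runs in polynomial time. Cycle cut points include the standard examples with integrality gap $4/3$, and all vertices of the subtour polytope with the largest possible support. Outside the half-integral case, the best bound we know of for them was the general one, $3/2-10^{-34}$.

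The algorithm uses no parity-correcting join. It selects two edges between each pair of sibling tight sets, deletes edges so that all degrees become even, and reconnects with doubled edges. The parities that determine the cost form a sparse binary matroid. Matroid partition then gives fifteen even subgraphs such that each of these parities is favorable in eight of them.

We also prove the conjectured and best possible bound $3/2$ for $T$-tours at all half-integral LP solutions, for every $T$. Finally, we identify a property of ordinary tours that the full conjecture would imply, and prove this property for cycle cut points.
\end{abstract}

\section{Introduction}

Let $V$ be a set of $n\ge3$ cities, and let $c\ge0$ be a cost function on the edges of the complete graph on $V$. A \emph{tour} is a connected spanning multigraph with all degrees even. For metric costs a tour can be shortcut to a Hamiltonian circuit, so the metric Traveling Salesman Problem (TSP) asks for a cheapest tour. The usual lower bound is the \emph{subtour elimination LP}, which minimizes $c(x):=\sum_e c(e)x(e)$ subject to
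\begin{equation}\label{lp}
x(\delta(v))=2\quad(v\in V),\qquad x(\delta(U))\ge2\quad(\emptyset\ne U\subsetneq V),\qquad x\ge0 .
\end{equation}
Here $\delta(U)$ is the set of edges with exactly one end in $U$. Wolsey \cite{W} showed that the algorithm of Christofides and Serdyukov \cite{C,Ser} finds a tour of cost at most $\frac32c(x)$. The integrality gap is conjectured to be $4/3$. Karlin, Klein and Oveis Gharan \cite{KKO} proved that it is below $3/2$, and Gurvits, Klein and Leake \cite{GKL} improved their bound to $3/2-10^{-34}$.

\medskip
Much better bounds are known for special LP solutions. A set $U$ is \emph{tight} if $x(\delta(U))=2$. We call $x$ a \emph{cycle cut point} if, for some node $r$, the set $V\setminus\{r\}$ can be split into two tight sets, each of these again into two tight sets, and so on down to the singletons. Jin, Klein and Williamson \cite{JKW} introduced cycle cut instances and proved the bound $4/3$ for the half-integral ones. These already contain examples whose gap tends to $4/3$. They later showed that the maximum entropy algorithm has ratio at most $10/7$ on the same half-integral class \cite{JKW2}.

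The other classes with substantially improved bounds also restrict the values of $x$. The bound is $4/3$ for half-integral triangle points \cite{BC}, $10/7$ for half-integral square points \cite{BS}, and $17/12$ for points with values $0$ and $2/3$ \cite{HN}. In all these cases a tight cut has at most four edges, so one can keep track of the few ways in which a tour crosses it.

General cycle cut points do not allow this. A vertex of (\ref{lp}) is determined on its support by a laminar family of tight subsets of $V\setminus\{r\}$. It therefore has at most $2n-3$ nonzero entries, and if it has exactly that many, it is a cycle cut point. Such vertices can have exponentially large denominators, and nodes whose degree in the support is linear in $n$ \cite{P}. Our main result makes no assumption on the values.

\begin{theorem}\label{main}
Given a cycle cut point $x$ with its family of tight sets, and $c\ge0$, a tour of cost at most $\frac{22}{15}c(x)$ can be found in deterministic polynomial time.
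\end{theorem}

Our starting point is the work of Seb\H{o} and van Zuylen \cite{SvZ} on the $s$--$t$ path TSP. They give up connectivity, obtain the right parities, and then reconnect with doubled edges, and they point to the reconnection cost as the bottleneck. We show that for a suitable graph, which we call a \emph{skeleton}, the whole cost of this approach is governed by one parity for each tight set. Like the tours in \cite{JKW}, the skeleton is built from the top of the hierarchy downwards.

The main new tool is a bound on the number of these parities that can lie in a subspace of given dimension. It lets us treat them as Jaeger \cite{J} treated the edges of a graph in his proof of the $8$-flow theorem, although they need not form a cographic matroid.

\medskip
We also consider \emph{$T$-tours}, that is, connected spanning multigraphs whose set of odd-degree nodes is a given set $T$. The case $|T|=2$ is the $s$--$t$ path TSP. The integrality gap of the natural LP is conjectured to be $3/2$ for every $T$. This holds for unit costs \cite{SV}. For general costs the upper bounds are $13/8$ by Cheriyan, Friggstad and Gao \cite{CFG}, $8/5$ by Seb\H{o} \cite{S}, and $11/7$ by Traub \cite{T}. In Section~\ref{sec:T} we prove the conjecture for half-integral points. We also use skeletons to prove it for a family of points on which that argument fails.

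These results fall short of both conjectures. We do not reach $4/3$ for cycle cut points, we do not improve the bound for arbitrary solutions of (\ref{lp}), and the $T$-tour conjecture remains open in general.

\section{Preliminaries}

A \emph{hierarchy} $\Hs$ is a family of sets obtained from $V$ by repeatedly splitting a set into two nonempty \emph{children}, until only singletons remain unsplit. The \emph{bundle} $B(W)$ of a non-singleton $W\in\Hs$ is the set of edges between its two children. There are $n-1$ bundles, and they partition the edges. If a multigraph has an edge in every bundle, then by induction each member of $\Hs$ induces a connected subgraph of it.

For a cycle cut point $x$, we fix a hierarchy in which the children of $V$ are $\{r\}$ and $V\setminus\{r\}$, and all members except $V$ are tight. The members other than $V$, $\{r\}$ and $V\setminus\{r\}$ are called \emph{ordinary}. If $U$ is ordinary and has parent $W$, let
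\[A(U):=\delta(U)\setminus B(W)\]
be the set of edges from $U$ to $V\setminus W$. Since $W$ and both of its children are tight,
\begin{equation}\label{one}
x(B(W))=\tfrac12(2+2-2)=1\qquad\text{and}\qquad x(A(U))=1 .
\end{equation}
So $x$ is a probability distribution on each of these edge sets.

Parallel edges of a multigraph $K$ are regarded as distinct. An \emph{even subgraph} of $K$ is a subset of its edges in which every node has even degree. The even subgraphs form a vector space $Z(K)$ over $\mathbb F_2$. Its dimension is $|E(K)|-n+1$ if $K$ is connected and spanning. For a set $Y$ of edges we define the linear form
\[\varphi_Y:Z(K)\to\mathbb F_2,\qquad \varphi_Y(H):=|H\cap Y|\bmod 2,\]
and we write $\varphi_e$ for $\varphi_{\{e\}}$.

We use the matroid partition theorem in the following form.

\begin{lemma}[Edmonds \cite{E}]\label{edm}
Let $\Phi$ be a finite set of vectors such that $|\Phi\cap L|\le k\dim L$ for every subspace $L$. Then $\Phi$ can be partitioned into $k$ linearly independent sets, and such a partition can be found in polynomial time.
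\end{lemma}

\section{The Best-of-Fifteen Algorithm}

Suppose that for each ordinary set $U$, with parent $W$, we choose an \emph{exit} $a_U\in A(U)$ and an edge $b_U\in B(W)$. We impose one rule:
\begin{equation}\label{rule}
\text{if $U$ is ordinary and has children $U_0,U_1$, then }\{a_{U_0},a_{U_1}\}=\{a_U,b_U\}.
\end{equation}
In words, $b_U$ starts in the child of $U$ in which $a_U$ does not start, and becomes the exit of that child.

The resulting \emph{skeleton} is the multigraph $K$ that consists of the exits of the two children of $V\setminus\{r\}$, together with one copy of $b_U$ for each ordinary $U$. It has exactly two edges in every bundle, and by (\ref{rule}) it contains every exit. Its \emph{weight} is
\[w(K):=c(K\cap\delta(r))+\tfrac{11}{15}\,c(K\setminus\delta(r)).\]

A skeleton of minimum weight can be found by dynamic programming. For an ordinary set $U$ with parent $W$ and for $a\in A(U)$, let $f(U,a)$ be the minimum of $\sum_{U'\in\Hs,\,U'\subseteq U}c(b_{U'})$ given that $a_U=a$. If $U$ is a singleton, this is the cost of a cheapest edge of $B(W)$. Otherwise $a\in A(U_i)$ for exactly one child $U_i$, and
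\[f(U,a)=f(U_i,a)+\min\{c(b)+f(U_{1-i},b):\ b\in B(W)\cap A(U_{1-i})\}.\]
For each child $U$ of $V\setminus\{r\}$ we then choose the exit $a$ that minimizes $c(a)+\frac{11}{15}f(U,a)$.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Best-of-Fifteen}
\begin{enumerate}
\item Find a skeleton $K$ of minimum weight.
\item Let $\Phi(K)$ be the set of distinct nonzero forms $\varphi_{B(W)}$ on $Z(K)$. Partition it into linearly independent sets $\Phi_1,\dots,\Phi_4$.
\item For $i=1,\dots,4$, find $H_i\in Z(K)$ with $\varphi(H_i)=1$ for all $\varphi\in\Phi_i$.
\item For each nonempty $I\subseteq\{1,2,3,4\}$, let $H_I$ be the symmetric difference of the $H_i$ with $i\in I$. In every bundle that $H_I$ misses, add two copies of the cheaper edge of $K$. Call the result $\mathrm{Tour}_I$.
\item Return the cheapest of the fifteen tours.
\end{enumerate}
\end{minipage}}
\end{center}

Each $\mathrm{Tour}_I$ has even degrees and meets every bundle, so it is a tour. The linear systems in Step~3 are solvable because each $\Phi_i$ is independent. We show in Section~\ref{sec:parity} that the partition in Step~2 exists. All steps take polynomial time.

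\section{Analysis}

A tour built in Step~4 has one edge in a bundle if $H_I$ is odd there, and two edges otherwise. So we want as many odd bundles as possible. Section~\ref{sec:skel} shows that there is a cheap skeleton, and that each bundle other than $\delta(r)$ can be made odd on its own. Section~\ref{sec:parity} shows that they can all be odd with probability $8/15$ under one distribution. Section~\ref{sec:ratio} adds up the costs.

\subsection{The skeleton}\label{sec:skel}

\begin{lemma}\label{random}
There is a random skeleton in which, for every ordinary set $U$ with parent $W$, the edge $a_U$ has distribution $x$ on $A(U)$ and the edge $b_U$ has distribution $x$ on $B(W)$.
\end{lemma}

\begin{proof}
For the two children of $V\setminus\{r\}$, draw the exits according to $x$. Then proceed downwards. Suppose that $a_U$ has been drawn and has the required distribution. If $U$ is a singleton, draw $b_U$ from $B(W)$ according to $x$.

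Otherwise $\delta(U)$ is partitioned in two ways: into $A(U)$ and $B(W)$, and into $A(U_0)$ and $A(U_1)$. By (\ref{one}) all four sets have $x$-value $1$. Hence, for $i=0,1$,
\begin{equation}\label{balance}
x(A(U)\cap A(U_i))=1-x(A(U)\cap A(U_{1-i}))=x(B(W)\cap A(U_{1-i})).
\end{equation}
If $a_U\in A(U_i)$, draw $b_U$ from $B(W)\cap A(U_{1-i})$ with probabilities proportional to $x$. Then set $a_{U_i}:=a_U$ and $a_{U_{1-i}}:=b_U$.

The left-hand side of (\ref{balance}) is the probability that $a_U\in A(U_i)$, and the right-hand side is the normalizing constant of the draw. So $\Pr[b_U=e]=x(e)$ for every $e\in B(W)$. An edge $e\in A(U_i)$ lies in either $A(U)$ or $B(W)$. It becomes the exit of $U_i$ exactly when it equals $a_U$ or $b_U$, respectively. In both cases this has probability $x(e)$.
\end{proof}

\begin{lemma}\label{nonzero}
If $K$ is a skeleton and $W\in\Hs\setminus\{V\}$ is not a singleton, then $\varphi_{B(W)}\neq0$.
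\end{lemma}

\begin{proof}
Let $W=W^0\subset W^1\subset\dots\subset W^p=V$ be the members of $\Hs$ containing $W$, and let $Y_i:=W^i\setminus W^{i-1}$. Then $Y_p=\{r\}$. Let $K'$ be $K$ without its two edges in $B(W)$. Each $Y_i$ and each child of $W$ induces a connected subgraph of $K'$.

The exit of a child of $W$ leads to some $Y_i$. For $i<p$, the exit of $Y_i$ leaves $W^i$, so it leads to some $Y_j$ with $j>i$. All these exits are in $K'$. Following them, both children of $W$ reach $r$, so they lie in one component of $K'$. An edge of $K\cap B(W)$ and a path of $K'$ between its ends form a circuit $H$ with $\varphi_{B(W)}(H)=1$.
\end{proof}

\subsection{Counting parities}\label{sec:parity}

In this subsection $\Hs$ is any hierarchy, and $K$ is any multigraph with \emph{one or two} edges in each bundle. The symbols $\delta(W)$ and $B(W)$ refer to edges of $K$. We call a bundle \emph{double} if it has two edges. Since $K$ is connected, $\dim Z(K)$ is the number of double bundles. As before, $\Phi(K)$ is the set of distinct nonzero forms $\varphi_{B(W)}$.

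\begin{lemma}\label{count}
$|\Phi(K)|\le4\dim Z(K)$.
\end{lemma}

\begin{proof}
Call an edge $e$ \emph{live} if $\varphi_e\ne0$. For $W\in\Hs$, let
\begin{itemize}
\item $k(W)$ be the number of live edges in $\delta(W)$;
\item $m(W)$ be the number of double bundles $B(U)$ with $U\subseteq W$;
\item $N(W)$ be the set of nonzero forms $\varphi_{B(U)}$, $U\subseteq W$, that differ from $\varphi_e$ for all $e\in\delta(W)$.
\end{itemize}
Writing $t^+:=\max(t,0)$, we prove by induction that
\begin{equation}\label{ind}
|N(W)|-4m(W)\le(k(W)-3)^+ .
\end{equation}
The case $W=V$ is the lemma. For a singleton the left-hand side is $0$.

Let $W$ have children $W_0,W_1$, and write $B:=B(W)$ and $k:=k(W)$. Let $k_i$ be the number of live edges in $\delta(W_i)\cap\delta(W)$. Then $k=k_0+k_1$, and we may assume $k_0\le k_1$. An even subgraph meets $\delta(W_0)$ in an even number of edges, so
\begin{equation}\label{side}
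\varphi_B=\sum_{e\in\delta(W_0)\cap\delta(W)}\varphi_e .
\end{equation}
Call the forms in $N(W)\setminus(N(W_0)\cup N(W_1))$ \emph{new}. Since $\delta(W_i)\subseteq\delta(W)\cup B$, a new form is either $\varphi_B$ or $\varphi_e$ for some $e\in B$. Let $\Delta$ denote the left-hand side of (\ref{ind}).

\smallskip\noindent\emph{Case 1: $|B|=1$.} Here $m(W)=m(W_0)+m(W_1)$, and only $\varphi_B$ can be new.
\begin{itemize}
\item If $k_0=0$, then $\varphi_B=0$ by (\ref{side}). There is no new form, $k(W_0)=0$ and $k(W_1)=k$. So $\Delta\le(k-3)^+$.
\item If $k_0=1$, then (\ref{side}) gives $\varphi_B=\varphi_e$ for a live edge $e\in\delta(W)$. There is no new form, $k(W_0)=2$ and $k(W_1)=k$. So $\Delta\le(k-3)^+$.
\item If $k_0\ge2$, then $k(W_i)\le k_i+1$ gives $\Delta\le1+(k_0-2)+(k_1-2)=k-3$.
\end{itemize}

\noindent\emph{Case 2: $|B|=2$.} Here $m(W)=m(W_0)+m(W_1)+1$ and $k(W_i)\le k_i+2$.
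\begin{itemize}
\item If $k_0=0$, then $\varphi_B=0$, so the two edges of $B$ have the same form. At most one form is new, and $\Delta\le1-4+(k-1)^+\le(k-3)^+$.
\item If $k_0\ge1$, then at most three forms are new, and $\Delta\le3-4+(k_0-1)+(k_1-1)=k-3$.\qedhere
\end{itemize}
\end{proof}

For a skeleton itself, Lemma~\ref{count} is trivial, because every bundle is double. Its use is that it also applies after edges have been deleted.

\begin{lemma}\label{sparse}
Every space $L$ of linear forms on $Z(K)$ satisfies $|\Phi(K)\cap L|\le4\dim L$.
\end{lemma}

\begin{proof}
We use induction on the number of double bundles.

Suppose first that $\varphi_e\in L$ for every edge $e$ of every double bundle. One edge from each bundle gives a spanning tree, so the edges outside the double bundles form a forest. Hence the empty set is the only even subgraph on which all forms in $L$ vanish. It follows that $\dim L=\dim Z(K)$, and Lemma~\ref{count} applies.

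Otherwise some edge $e$ of a double bundle has $\varphi_e\notin L$. The multigraph $K-e$ still has one or two edges in each bundle, and $Z(K-e)=\ker\varphi_e$. Restricting forms to $Z(K-e)$ is a linear map with kernel $\{0,\varphi_e\}$, so it maps $L$ isomorphically onto a space $L'$. It sends the form of each bundle in $K$ to the form of the same bundle in $K-e$. It therefore maps $\Phi(K)\cap L$ injectively into $\Phi(K-e)\cap L'$. By induction, this set has at most $4\dim L'=4\dim L$ elements.
\end{proof}

By Lemmas~\ref{edm} and~\ref{sparse}, Step~2 of the algorithm can be carried out.

\begin{corollary}\label{eight}
For each non-singleton $W\in\Hs\setminus\{V\}$, exactly eight of the fifteen subgraphs $H_I$ have an odd number of edges in $B(W)$. Each edge of the skeleton lies in at most eight of them.
\end{corollary}

\begin{proof}
For any form $\varphi$ we have $\varphi(H_I)=\sum_{i\in I}\varphi(H_i)$. If some $\varphi(H_i)$ equals $1$, this sum is $1$ for exactly eight sets $I$. Otherwise it is always $0$. Taking $\varphi=\varphi_e$ gives the second statement. By Lemma~\ref{nonzero}, $\varphi_{B(W)}$ lies in some $\Phi_i$, so $\varphi_{B(W)}(H_i)=1$. This gives the first.
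\end{proof}

\subsection{Ratio}\label{sec:ratio}

\begin{proof}[Proof of Theorem~\ref{main}]
We bound the average cost of the fifteen tours, one bundle at a time. Let $g$ and $g'$ be the two edges of $K$ in $B(W)$, with $c(g)\le c(g')$.

\smallskip\noindent\textbf{The bundle at the root.} Since $B(V)=\delta(r)$, each $H_I$ contains both of these edges or neither. So each tour pays at most $c(g)+c(g')$ here.

\smallskip\noindent\textbf{The other bundles.} By Corollary~\ref{eight}, eight tours have one edge in $B(W)$ and seven have two, which makes $22$ edges in total. The edge $g'$ is never used for reconnection, so at most eight of the $22$ are copies of $g'$. The average cost is therefore at most
\[\tfrac{14}{15}c(g)+\tfrac8{15}c(g')\le\tfrac{11}{15}\bigl(c(g)+c(g')\bigr).\]

\noindent\textbf{Total.} The cheapest of the fifteen tours thus costs at most $w(K)$. In the random skeleton of Lemma~\ref{random}, an edge $e\in\delta(r)$ has expected multiplicity $x(e)$, and every other edge has expected multiplicity $2x(e)$. As $K$ has minimum weight,
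\[w(K)\le\sum_{e\in\delta(r)}c(e)x(e)+\tfrac{22}{15}\sum_{e\notin\delta(r)}c(e)x(e)\le\tfrac{22}{15}c(x).\qedhere\]
\end{proof}

\section{$T$-tours}\label{sec:T}

Let $G=(V,E)$ be a connected graph, and let $T\subseteq V$ have even size. For a partition $\mathcal P$ of $V$, let $\delta(\mathcal P)$ be the set of edges between different classes. The LP for $T$-tours \cite{SV} has the constraints $x\ge0$ and
\begin{equation}\label{tlp}
\begin{aligned}
x(\delta(U))&\ge2&&\text{for }\emptyset\ne U\subsetneq V\text{ with }|U\cap T|\text{ even},\\
x(\delta(\mathcal P))&\ge|\mathcal P|-1&&\text{for every partition }\mathcal P\text{ of }V.
\end{aligned}
\end{equation}
A cut $Q=\delta(U)$ with $\emptyset\ne U\subsetneq V$ is \emph{narrow} if $x(Q)<2$. In that case $|U\cap T|$ is odd.

Call a solution $x$ \emph{roundable} if for every $c\ge0$ there is a $T$-tour of cost at most $\frac32c(x)$. By separation, this means that $\frac32x$ dominates a convex combination of $T$-tours. The conjecture is that every solution is roundable. The constant cannot be lowered even for integral $x$. On a circuit with $2k$ unit edges, where $T$ consists of two opposite nodes, $x\equiv1$ is feasible and every $T$-tour has at least $3k-2$ edges.

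We use two standard facts \cite{Sch}.
\begin{itemize}
\item By the partition constraints, there is a random spanning tree $S$ with $\Pr[e\in S]\le x(e)$ for every edge $e$.
\item (Edmonds and Johnson.) Suppose $y\ge0$ and $y(Q)\ge1$ for every cut $Q$. Then for every node set $T'$ of even size and every $c'\ge0$, there is an edge set $J$ with odd-degree set $T'$ and $c'(J)\le c'(y)$.
\end{itemize}

\subsection{Half-integral points}

\begin{theorem}\label{half}
If $x(Q)\le3/2$ for every narrow cut $Q$, then $x$ is roundable. In particular, every half-integral solution of (\ref{tlp}) is roundable.
\end{theorem}

For $|T|=2$ this follows from the analysis in \cite{SvZ}. We take edge deletion, anticipated reconnection costs and the transportation argument from there. That analysis relies on the layered trees of Gottschalk and Vygen \cite{GV}, which are not available for general $T$. We replace them by a single parity correction vector that is built greedily.

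\begin{proof}
\textbf{Parity correction.} Order the edges by nondecreasing cost. Starting from the last edge and going backwards, define $p(g)$ as the least nonnegative number such that $\frac12x(Q)+p(Q)\ge1$ for every cut $Q$ whose first edge is $g$. Then $y:=\frac12x+p$ has value at least $1$ on every cut.

For each $g$ with $p(g)>0$, fix a cut $Q$ with first edge $g$ and $y(Q)=1$, and write $g_Q:=g$. Let $\Qs$ be the family of these cuts. They are narrow, and
\[c(p)=\sum_{Q\in\Qs}p(g_Q)c(g_Q).\]

\noindent\textbf{Forest.} For the random tree $S$, let $\Qs_S$ consist of the cuts $Q\in\Qs$ that contain exactly one edge $e_Q$ of $S$. Such a cut is the fundamental cut of $e_Q$, and $c(e_Q)\ge c(g_Q)$. For each $Q\in\Qs$ we have $|S\cap Q|\ge1$ and $\E|S\cap Q|\le\frac32$, so $\Pr[Q\in\Qs_S]\ge\frac12$. Let $F:=S\setminus\{e_Q:Q\in\Qs_S\}$.

\smallskip\noindent\textbf{Reconnection.} For an edge $f$, let $\Qs_S(f)$ be the set of cuts of $\Qs_S$ that contain $f$, and set
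\[\pi(f):=2\sum_{Q\in\Qs_S(f)}c(e_Q)-2\max_{Q\in\Qs_S(f)}c(e_Q),\]
where an empty maximum is $0$. Choose $J$ so that $F+J$ has odd-degree set $T$ and $(c+\pi)(J)\le(c+\pi)(y)$. For each $f\in J$, add two copies of every $e_Q$ with $Q\in\Qs_S(f)$, except for one of largest cost. This costs $\pi(J)$.

The result is connected. Indeed, each $Q\in\Qs_S$ is narrow and misses $F$, so it contains some $f\in J$. If $e_Q$ has not been added, then all other edges of the circuit in $S+f$ are present, and they join the ends of $e_Q$.

To bound $\pi(y)$, consider a subfamily $\Qs'\subseteq\Qs_S$. Deleting the edges $e_Q$, $Q\in\Qs'$, splits $S$ into $|\Qs'|+1$ components, and the edges between these components form $\bigcup_{Q\in\Qs'}Q$. By (\ref{tlp}) this union has $x$-value at least $|\Qs'|$. The supply-demand form of Hall's theorem lets us divide $x$ so that each $Q\in\Qs_S$ receives one unit from its own edges. We also give $p(g_Q)$ to $Q$.

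In this way each $Q\in\Qs_S$ receives an amount $\frac12+p(g_Q)$ of $y$ from its own edges, and no edge $f$ gives away more than $y(f)$. Hence
\[\sum_f y(f)\max_{Q\in\Qs_S(f)}c(e_Q)\ge\sum_{Q\in\Qs_S}\bigl(\tfrac12+p(g_Q)\bigr)c(e_Q).\]
Since $y(Q)=1$ for $Q\in\Qs_S$, we get $\pi(y)\le\sum_{Q\in\Qs_S}(1-2p(g_Q))\,c(e_Q)$.

\smallskip\noindent\textbf{Total.} The $T$-tour costs at most
\[c(F)+c(y)+\pi(y)\le c(S)+\tfrac12c(x)+c(p)-2\sum_{Q\in\Qs_S}p(g_Q)c(g_Q).\]
The last sum has expectation at least $\frac12c(p)$, and $\E\,c(S)\le c(x)$. So the expected cost is at most $\frac32c(x)$.
\end{proof}

\subsection{Narrow cuts larger than $3/2$}

Extending Theorem~\ref{half} requires a new fact about ordinary tours. Call a solution $z$ of (\ref{lp}) \emph{fair} if there is a random tour in which each edge $b$ has expected multiplicity at most $\frac32z(b)$, and has odd multiplicity with probability at most $\frac12$.

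The usual proof of the bound $3/2$ does not give fairness. Suppose $b$ is in the tree with probability $z(b)$ and, given the tree, in the join with probability $z(b)/2$. Then its multiplicity is odd with probability $\frac12+(1-z(b))(z(b)-\frac12)$. This exceeds $\frac12$ exactly when $\frac12<z(b)<1$.

For $k\ge3$ we define the \emph{$k$-lift} $x$ of $z$ as follows. Replace each edge $b=uv$ of the support by a path $P_b$ with $k$ edges from $u$ to a new node $t_b$, followed by an edge $t_bv$ that we still call $b$. Put $x=1$ on $P_b$ and $x(b)=z(b)$. Let $T$ be the symmetric difference of all the pairs $\{u,t_b\}$.

\begin{proposition}\label{lift}
Every lift of $z$ satisfies (\ref{tlp}), and its narrow cuts have sizes of the form $1+z(b)$. All lifts of $z$ are roundable if and only if $z$ is fair.
\end{proposition}

\begin{proof}
The vector $z$ dominates a convex combination of spanning trees. Adding all the paths $P_b$ to each of these trees shows that $x$ satisfies the partition constraints.

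Since $z\le1$, a cut that separates two original nodes has $x$-value at least $2$. Any other cut has a shore made of subpaths of new nodes. Each maximal such subpath contributes $2$, or $1+z(b)$ if it contains $t_b$. So a narrow cut has a single subpath as its shore, and this subpath contains exactly one node of $T$.

Given a tour on the support of $z$, add $P_b$ twice if $b$ has odd multiplicity, and once otherwise. This gives a $T$-tour. So the lifts of a fair point are roundable.

Conversely, take a random $T$-tour with expectation at most $\frac32x$. In any $T$-tour, the multiplicities on $P_b$ have the opposite parity to that of $b$. Hence the edges $b$ form a tour on the original nodes. At most one edge of $P_b$ is missing, so $P_b$ has total multiplicity at least $2k-2$ if $b$ is odd, and at least $k$ otherwise. It follows that
\[k+(k-2)\Pr[b\text{ is odd}]\le\tfrac32k .\]
We may assume that all multiplicities are at most $2$. Letting $k\to\infty$ and taking a convergent subsequence of the distributions shows that $z$ is fair.
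\end{proof}

\begin{theorem}
Every cycle cut point is fair. Hence its lifts are roundable, whatever the sizes of their narrow cuts.
\end{theorem}

\begin{proof}
Take the random skeleton $K$ of Lemma~\ref{random} for the point $z$, and a uniformly random $H\in Z(K)$. In each bundle that $H$ misses, add two copies of one of the two edges of $K$, chosen uniformly. The parity of the multiplicity of an edge is a linear form on $Z(K)$, so it is odd with probability $0$ or $\frac12$.

Let $g,g'$ be the edges of $K$ in $B(W)$. Both children of $W$ induce connected subgraphs, so $g$ and $g'$ lie on a common circuit, and $\varphi_g,\varphi_{g'}\ne0$.

If $W\ne V$, then $\varphi_g\neq\varphi_{g'}$ by Lemma~\ref{nonzero}, so $H\cap\{g,g'\}$ is uniform on the four subsets. Each of the two edges then has expected multiplicity $\frac12+\frac14=\frac34$. If $W=V$, each has expected multiplicity $1$. By Lemma~\ref{random}, the expected tour is at most $\frac32z$.
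\end{proof}

\bigskip\noindent\textbf{Conclusion:} Tightness of the hierarchy is used only in Lemma~\ref{random}. For any hierarchy that splits off a single node first, Best-of-Fifteen turns any skeleton $K$ into a tour of cost at most $w(K)$. The bound $22/15$ would therefore hold for the general metric TSP if every instance had a hierarchy with a skeleton of weight at most $22/15$ times the LP optimum. This question involves no parities, and we leave it open. It is also open whether cycle cut points with arbitrary denominators satisfy the bound $4/3$.

\end{document}
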